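\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\begin{center}
{\large\bf Soft pions of arbitrary energy and the flavor asymmetry\\
of the light sea quarks in the nucleon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
The two-pion contribution to $\bar d-\bar u$ is expressed exactly through the on-shell $\pi N$ absorptive parts and the valence distribution of the pion. Recoiling hadronic states of every mass are included, and no vertex form factor is needed. Near the chiral limit this determines the leading pion mass dependence at $x=O(m_\pi^2)$, to all orders in $m_\pi^2/x$, from the $\pi^\pm p$ total cross sections. The $\delta(x)$ term of chiral perturbation theory is shown to be a rapidity plateau of finite length, whose height is fixed by the Adler--Weisberger sum rule. The two-pion states below the three-pion threshold are estimated to give $17\%$ of the NMC deficit, with only a small part from high energy.

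\section{Introduction}
The deficit in the Gottfried sum \cite{NMC} and the Drell--Yan data \cite{DY} show that the proton contains more $\bar d$ than $\bar u$. Mesonic models attribute this to the $\pi N$ and $\pi\Delta$ components of the nucleon \cite{meso}. Koretune \cite{Kor} proposed that soft pions produced at high energy supply a part which these models miss. He obtained a term proportional to a phase space factor that grows logarithmically with energy. With a fitted nucleon multiplicity and two momentum cuts, he estimated it at $30\sim50\%$ of the deficit.

The model independent part of the asymmetry has since been studied in chiral perturbation theory \cite{TMS,CJ,Sal} and at large impact parameter \cite{SW09}. The recoiling baryon in these calculations is $N$ or $\Delta$. Later extensions introduce nonlocal vertices \cite{He}, or several pions in a truncated scalar model \cite{Cao}. The high energy region has remained unresolved. At one loop it appears as a term proportional to $(1-g_A^2)\delta(x)$, which would spoil the Adler and Gottfried sum rules if they are restricted to $x>0$ \cite{Bur,Sal}. Strikman and Weiss \cite{SW10} argued that this term stands for high mass states, whose sum should give a smooth distribution, but did not compute that distribution. For a pion target the singular terms have been calculated to three loops \cite{KP} and summed in the leading logarithmic approximation \cite{KPV}. For the nucleon the need for such a summation was pointed out in \cite{MV}, and to our knowledge it has not been carried out.

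In this paper all the recoiling states are summed. We use $t$-channel unitarity, which is the classical method for the nucleon form factors \cite{FF,HDM} and has also been applied to the $D$-term \cite{PPV}. The main results are the exact formula (\ref{main}) and its small $x$ limit (\ref{smallx}). The latter is not restricted to leading logarithms. These results rest on the standard analyticity and power counting conditions listed below as (1)--(3), which we assume and do not derive from QCD.

\section{Soft pions on the mass shell}
We denote the pion and nucleon masses by $m$ and $M$, and assume isospin symmetry. For proton momenta $p,p'$ we put $P=(p+p')/2$, $\Delta=p'-p$ and $t=\Delta^2$, and take a null vector $n$ with $n\cdot P=1$ and $n\cdot\Delta=0$. The isovector generalized parton distributions are defined by
\begin{equation}
\int\frac{d\lambda}{2\pi}e^{i\lambda x}\langle p'|\bar q(-\tfrac{\lambda n}{2})\,\sla n\,\tau_3\, q(\tfrac{\lambda n}{2})|p\rangle
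=\bar u'\Big[(H+E)\,\sla n-\frac{E}{M}\Big]u ,
\label{def}
\end{equation}
where the gauge link and the factorization scale are understood. For $x>0$ we form
\begin{equation}
V=H(x,t)+H(-x,t),\qquad G=H(x,t)-H(-x,t),\qquad D=\tfrac12(V-G).
\end{equation}
At $t=0$ these are $V=u_v-d_v$, $D=\bar d-\bar u$ and, in the parton model, $G=3(F_2^{ep}-F_2^{en})/x$. The corresponding valence $u$ distribution of the $\pi^+$ is $q(z,t)$. A subscript $j$ denotes a Mellin transform, for example $V_j=\int_0^1dx\,x^{j-1}V$. Then $V_1=F_1^p-F_1^n$, and $q_1=F_\pi(t)$ is the pion form factor.

The $\pi^\mp p$ amplitudes are $T^+\pm T^-$. We need only $T^-=\bar u'(A+\sla KB)u$, where $K$ is the average pion momentum. The conditions of this section and the next are the following.
\begin{description}
\item[(1)] The parton distributions, as generalized functions of $x$, are analytic and polynomially bounded in the cut $t$ plane. Their integer moments obey unitarity.
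\item[(2)] For $t\le t_0$, including the upper edge of the cut, $A$ and $B$ obey unsubtracted fixed-$t$ dispersion relations. Their $s$-channel absorptive parts satisfy $|MA_s|+|wB_s|\le Cw^{\bar\alpha}$ at large $w=P\cdot K$, with $0<\bar\alpha<1$. The functions $V$, $G$ and $q$ are integrable at $x=0$.
\end{description}
We take $t_0=9m^2$ at the physical mass, where the $\rho$ trajectory gives $\bar\alpha\simeq0.7$. The dispersion relations read \cite{RS}
\begin{equation}
\begin{aligned}
A&=\frac1\pi\int dw\,A_s(w,t)\Big[\frac1{w-P\cdot K}-\frac1{w+P\cdot K}\Big],\\
B&=\frac1\pi\int dw\,B_s(w,t)\Big[\frac1{w-P\cdot K}+\frac1{w+P\cdot K}\Big].
\end{aligned}
\label{DR}
\end{equation}
Here $2w=s-M^2-m^2+t/2$, and the continuum starts at $w=mM+t/4$. The nucleon pole is included in $B_s$ as $\frac{\pi}{2}g^2\delta(w-w_N)$, where $w_N=t/4-m^2/2$ and $g$ is the $\pi NN$ coupling.

The $j$-th moment of Eq.~(\ref{def}) is the matrix element of a local operator $O_j$ with isospin 1 and charge conjugation $(-1)^j$. Its $G$ parity is $(-1)^{j+1}$. Hence the even moments, which determine $G$, do not couple to two pions, a selection rule familiar from the chiral theory \cite{CJ}. The cut of $G$ starts at $9m^2$. The odd moments determine $V$, and only two pions contribute to their discontinuity below $16m^2$.

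For odd $j$ the $\pi^\pm$ matrix elements of $O_j$ are $\pm4(n\cdot K)^jq_j$, and that of the $\pi^0$ vanishes. We introduce
\begin{equation}
\kappa^2=\frac t4-m^2,\qquad \mu^2=P^2=M^2-\frac t4 .
\end{equation}
Cutting the two pion lines gives the phase space factor $\kappa/(8\pi\sqrt t)$, the pion matrix element, and the combination $\frac12(T_{\pi^+p}-T_{\pi^-p})=-T^-$. Thus
\begin{equation}
\im\langle p'|O_j|p\rangle=-\frac{\kappa}{2\pi\sqrt t}\,q_j^*(t)\,\big\langle(n\cdot K)^j\,T^-\big\rangle .
\label{unit}
\end{equation}
The imaginary part refers to the invariant form factors. The brackets on the right denote the average over the direction of $K=(0,\kappa\hat K)$ in the rest frame of $\Delta$. Both pions are on the mass shell.

After Eq.~(\ref{DR}) is inserted, only one angular integral is needed. We show that for all integers $j\ge0$
\begin{equation}
I_j\equiv\Big\langle\frac{(n\cdot K)^j}{w+P\cdot K}\Big\rangle=\frac1\kappa\int_0^Y\frac{y^j\,dy}{\sqrt R},
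\qquad R=\kappa^2-2wy-\mu^2y^2,
\label{Ij}
\end{equation}
where $Y$ is the positive root of $R$. In this frame $\vec P=i\mu\vec e$ and $\vec n=(i/\mu)(\vec e+i\vec e\,')$, with orthonormal vectors $\vec e,\vec e\,'$. Therefore
\[
P\cdot K=-i\mu\kappa\cos\theta,\qquad n\cdot K=-\frac{i\kappa}{\mu}(\cos\theta+i\sin\theta\cos\varphi).
\]
By Laplace's formula the $\varphi$ average of $(n\cdot K)^j$ is $L_j=(-i\kappa/\mu)^jP_j(\cos\theta)$. In particular $\langle(n\cdot K)^j\rangle=\delta_{j0}$. The Legendre recurrence becomes
\[
(j+1)\mu^2L_{j+1}-j\kappa^2L_{j-1}=(2j+1)(P\cdot K)L_j .
\]
Dividing by $w+P\cdot K$ and averaging, we find
\begin{equation}
(j+1)\mu^2I_{j+1}+(2j+1)wI_j-j\kappa^2I_{j-1}=\delta_{j0}.
\label{rec}
\end{equation}
The $y$ integral obeys the same recurrence, as one sees by integrating $d(y^j\sqrt R)/dy$ from $0$ to $Y$. For $j=0$ both sides of Eq.~(\ref{Ij}) equal $\arctan(\mu\kappa/w)/(\mu\kappa)$. This proves Eq.~(\ref{Ij}).

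For complex $j$ we define $I_j$ by the $y$ integral. From $R=(Y-y)(\mu^2y+\kappa^2/Y)$ we obtain, with $r=\mathrm{Re}\,j>0$,
\begin{equation}
|I_j|\le c_r\frac{Y^{r+1}}{\kappa^2},\qquad
Y\le\min\Big(\frac{\kappa^2}{2w},\frac\kappa\mu\Big),\qquad
c_j=\frac{\Gamma(j+1)\Gamma(\frac12)}{\Gamma(j+\frac32)} .
\label{bound}
\end{equation}
Moreover $Y<1$, because $R\le-M^2$ at $y=1$ for all $w\ge w_N$.

\section{Contribution to the flavor asymmetry}
Let us extract $V_j$ from Eq.~(\ref{unit}). According to Eq.~(\ref{def}), a term $\bar u'(X\sla n+Z)u$ contributes $X+MZ$ to $H$. The amplitude $A$ therefore comes with $MI_j$. For $B$ we write
\[
\Big\langle\frac{K^\nu(n\cdot K)^j}{w+P\cdot K}\Big\rangle=a_jP^\nu+b_jn^\nu .
\]
Contraction with $n$ and with $P$ gives $a_j=I_{j+1}$ and $\mu^2a_j+b_j=-wI_j$ for $j\ge1$. Since $\bar u'\sla Pu=M\bar u'u$, the contribution to $H$ is
\[
b_j+M^2a_j=-wI_j+\frac t4I_{j+1}.
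\]
For odd $j$ the replacement $K\to-K$ shows that the two terms in each line of Eq.~(\ref{DR}) contribute equally. Hence
\begin{equation}
\im V_j=2\phi_j\,q_j^*,\qquad
\phi_j=\frac{\kappa}{2\pi^2\sqrt t}\int dw\Big[(MA_s+wB_s)I_j-\frac t4B_sI_{j+1}\Big].
\label{mom}
\end{equation}
Condition (2) and Eq.~(\ref{bound}) make this integral absolutely convergent for every $j\ge1$. By Eq.~(\ref{Ij}), $\phi_j$ is the Mellin transform of
\begin{equation}
\phi(y,t)=\frac{y}{2\pi^2\sqrt t}\int dw\,\theta(R)\,
\frac{MA_s(w,t)+(w-yt/4)B_s(w,t)}{\sqrt{\kappa^2-2wy-\mu^2y^2}} .
\label{phi}
\end{equation}
The function $V$ is even and has support in $[-1,1]$, so it is determined by its moments with $j=1,3,\dots$. Using $\im G=0$ we arrive at
\begin{equation}
\im D(x,t)=\int_x^1\frac{dy}{y}\,\phi(y,t)\,q^*\Big(\frac xy,t\Big),\qquad 4m^2<t<9m^2 .
\label{main}
\end{equation}
No expansion in $m$ or in the couplings has been made. The same convolution gives $\frac12\im V$ up to $16m^2$, provided that condition (2) holds there.

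Cauchy's formula now separates the asymmetry into two parts,
\begin{equation}
\bar d-\bar u=\frac1\pi\int_{4m^2}^{t_0}\frac{dt}{t}\,\im D(x,t)+\frac1{2\pi i}\oint_{|t|=t_0}\frac{dt}{t}\,D(x,t).
\label{cauchy}
\end{equation}
We call the first term $(\bar d-\bar u)|_{soft}$. The pions in it are soft in the sense that their momentum $\kappa$ in the $t$-channel frame is small. Their energy relative to the nucleon is unrestricted. The separation point disappears from the distribution in the impact parameter $b$, which is the two-dimensional Fourier transform of $D$. In the representation used in \cite{SW10} we have, for any $\epsilon>0$,
\begin{equation}
(\bar d-\bar u)(x,b)=\frac1{2\pi^2}\int_{4m^2}^{9m^2}dt\,K_0(\sqrt t\,b)\,\im D(x,t)+O\big(e^{-(3m-\epsilon)b}\big).
\label{bspace}
\end{equation}
At the physical mass the integral has support in $x<0.135$.

The nucleon pole in Eq.~(\ref{phi}) gives
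\begin{equation}
\phi^N=\frac{g^2}{4\pi}\,\frac{y}{\sqrt t}\,
\frac{(1-y)t/4-m^2/2}{\sqrt{(1-y)^2t/4-(1-y)m^2-y^2M^2}} ,
\end{equation}
where the radicand is positive. This is the discontinuity of the $\pi^+n$ distribution of \cite{SW09}. The continuum part $\phi^c$ contains the $\Delta$, the higher resonances and the multiparticle states.

Condition (2) implies $\phi=O(y^{-\bar\alpha})$ as $y\to0$. The asymmetry carried per unit rapidity, $y\phi$, thus vanishes far from the target. Since Eq.~(\ref{mom}) also holds for $j=1$, there is no additional term at $x=0$, and
\begin{equation}
\int_{0^+}^1dx\,\im D(x,t)=\phi_1F_\pi^*=\tfrac12\,\im(F_1^p-F_1^n).
\label{sum}
\end{equation}
Equivalently, the $x$ integral of Eq.~(\ref{bspace}) is half the difference of the proton and neutron transverse charge densities, with the same exponentially small error.

\section{Soft pions at high energy}
We next let $m\to0$ at a fixed small $t_0$. Let $\alpha\simeq\frac12$ be the leading isovector intercept and $\Lambda\sim4\pi f_\pi$ the hadronic scale, with $f_\pi\simeq93$ MeV. We consider the strip $\alpha<r=\mathrm{Re}\,j<1$ and add one condition.
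\begin{description}
\item[(3)] The chiral limit is smooth. The quantities $M$, $g$, $q_j$, $A_s$ and $B_s$ have limits as $m,t\to0$. In the continuum $|MA_s|+|wB_s|\le C\min(w^2,w^{\bar\alpha})$ uniformly, with $\bar\alpha$ arbitrarily close to $\alpha$ for small $t$. The usual power counting holds: each additional pion in a cut costs a positive power of $t/\Lambda^2$, and for $m^2\ll|t|\le t_0$ the mass corrections to $D_j$ and to its discontinuity are of relative order $m^2/|t|$, up to powers of $\ln(|t|/m^2)$.
\end{description}
We put $\omega=s-M^2$ and define in the massless theory
\begin{equation}
\sigma^-=\tfrac12(\sigma_{\pi^-p}-\sigma_{\pi^+p}),\qquad
\Sigma(j)=\int_0^\infty d\omega\,\omega^{-j}\sigma^-(\omega).
\end{equation}

Take $t=m^2\tau$ with $\tau$ fixed. By Eq.~(\ref{bound}) the nucleon pole contributes $O(m^{1+r})$ to $\phi_j$. In the continuum, at fixed $w$, we have $I_j\simeq c_j\kappa^{2j}(2w)^{-j-1}$, and the optical theorem gives $MA_s+wB_s\to w\sigma^-$. The term with $I_{j+1}$ is smaller by $tY/w=O(m^2)$. Equation (\ref{bound}) and condition (3) provide an integrable majorant in $w$, so that
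\begin{equation}
\phi^c_j=\frac{c_j\Sigma(j)}{8\pi^2}\,\frac{\kappa^{2j+1}}{\sqrt t}\,[1+o(1)].
\label{thr}
\end{equation}
This is of order $m^{2r}$, and it dominates the nucleon pole because $r<1$. The power of $\kappa$ is the known threshold behavior at complex angular momentum \cite{BZ}.

We now subtract from the Mellin transform of Eq.~(\ref{cauchy}) its value in the massless theory, and denote the difference by $\delta$. The circle contributes $O(m^2)$ up to logarithms. On the cut, the difference of the discontinuities divided by $m^{2r}$ is bounded by $C\tau^r$ for bounded $\tau$. By condition (3) it is bounded by $C\tau^{r-1}$ times logarithms for large $\tau$. Both bounds are integrable with $d\tau/\tau$. We may therefore use the limit (\ref{thr}) under the integral and extend it to infinity. With $v=4m^2/t$,
\begin{align*}
\int_0^\infty\frac{dt}{t^{3/2}}\Big[\theta(\kappa^2)\kappa^{2j+1}-\Big(\frac t4\Big)^{j+\frac12}\Big]
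&=\frac{m^{2j}}2\int_0^\infty\frac{dv}{v^{j+1}}\big[\theta(1-v)(1-v)^{j+\frac12}-1\big]\\
&=\frac{m^{2j}}2\,\frac{\Gamma(-j)\Gamma(j+\frac32)}{\Gamma(\frac32)} .
\end{align*}
The product of the last ratio with $c_j$ is $-2\pi/\sin\pi j$. Hence
\begin{equation}
\delta D_j=-\frac{\Sigma(j)\,q_j}{8\pi^2\sin\pi j}\,m^{2j}+o(m^{2r}),
\label{mellin}
\end{equation}
where $q_j$ is taken at $t=m=0$. The dependence on $t_0$ has dropped out. Since $\int_0^\infty d\eta\,\eta^{j-1}/(1+\eta)=\pi/\sin\pi j$, the leading term is the Mellin transform of
\begin{equation}
\delta(\bar d-\bar u)(x)=-\frac{m^2}{16\pi^3}\int_0^1dz\,q(z)\int_{M^2}^\infty ds\,
\frac{\sigma_{\pi^-p}(s)-\sigma_{\pi^+p}(s)}{zm^2+x(s-M^2)} .
\label{smallx}
\end{equation}
This is a function of $x/m^2$ alone, and it has no free parameter. At $x\sim m^2/\Lambda^2$ the pion mass thus changes the asymmetry by an amount of order one. The distribution $u_v-d_v$ changes by twice this amount, and $F_2^{ep}-F_2^{en}$ does not change at this order.

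Equation (\ref{smallx}) is the convolution of $q$ with the pion distribution
\begin{equation}
\delta f(y)=-\frac1{8\pi^3}\int_0^\infty d\omega\,\sigma^-(\omega)\,\frac{m^2}{m^2+y\omega}.
\end{equation}
The pion pole formula of Chew and Low \cite{CL} gives the same kernel when it is integrated over transverse momentum and its massless value is subtracted. For $y\gg m^2/\Lambda^2$ the integral reduces to the one in the Adler--Weisberger sum rule \cite{AW},
\begin{equation}
\Sigma(1)=\frac{\pi(1-g_A^2)}{4f_\pi^2},\qquad\text{so that}\qquad
y\,\delta f(y)\to\frac{(g_A^2-1)\,m^2}{2(4\pi f_\pi)^2}.
\end{equation}
There is indeed a rapidity plateau, as in the picture of \cite{Kor}, but it ends at $y\sim m^2/\Lambda^2$. Its area up to any fixed $y_0$ is
\begin{align}
\int_0^{y_0}dy\,\delta f&=-\frac{m^2}{8\pi^3}\int_0^\infty\frac{d\omega}{\omega}\,\sigma^-\ln\Big(1+\frac{y_0\omega}{m^2}\Big)\nonumber\\
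&=\frac{1-g_A^2}{2(4\pi f_\pi)^2}\,m^2\ln m^2+O(m^2).
\label{plateau}
\end{align}
This is exactly the logarithm which the one-loop theory places at $y=0$ \cite{Bur,Sal}. Adding the nucleon term $2g_A^2m^2\ln m^2/(4\pi f_\pi)^2$ of \cite{TMS}, we recover the coefficient $(1+3g_A^2)/2$ of \cite{CJ,Sal}, now entirely from $x>0$. In the same way Eq.~(\ref{thr}) at $j=1$ gives $(1-g_A^2)\kappa^3/(24\pi f_\pi^2\sqrt t)$, which is the contact term of \cite{SW10}. This establishes the interpretation proposed there. The one-loop $\delta(x)$ term therefore implies no violation of the Adler or the Gottfried sum rule.

Beyond the end of the plateau, suppose that $\sigma^-\simeq\beta\omega^{\alpha-1}$ and $q\simeq\gamma z^{-\alpha}$. Equation (\ref{mellin}) then has a double pole at $j=\alpha$, and Eq.~(\ref{smallx}) behaves for $x\ll m^2/\Lambda^2$ as
\begin{equation}
\delta(\bar d-\bar u)\simeq-\frac{\beta\gamma}{8\pi^2\sin\pi\alpha}\Big(\frac{m^2}{x}\Big)^{\alpha}\ln\frac{m^2}{x\Lambda^2}.
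\end{equation}
Here the limit $m\to0$ is taken first. A power of $m$ fixed by the intercept was found for the pion target in the large-$N$ sum of \cite{KPV}, where it is accompanied by a power of $\ln m$. That factor is absent here, since $\Sigma(j)$ is taken from the full cross section and not from its leading logarithms.

We can test Eq.~(\ref{mellin}) at three loops. For a $\pi^+$ target it holds with $D=q$ and $\sigma^-=\frac12(\sigma_{\pi^-\pi^+}-\sigma_{\pi^+\pi^+})$. To leading logarithmic accuracy the massless one-loop amplitude is \cite{GL}
\[
{\cal A}(s,t,u)=\frac{s}{f_\pi^2}+\frac{\ell}{6f_\pi^2}\big[3s^2+(t-u)^2\big],\qquad
\ell=\frac{\ln(\Lambda^2/s)}{(4\pi f_\pi)^2}.
\]
This is the amplitude for $\pi^+\pi^-\to\pi^0\pi^0$. The elastic $\pi^+\pi^-$ and $\pi^+\pi^+$ amplitudes are $(-u+h)/f_\pi^2$ and $(-s+h)/f_\pi^2$, with $h=\frac23\ell(s^2+t^2+u^2)$. Averaging their squares over angles, with a factor $\frac12$ for identical particles, we get
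\[
\sigma^-=\frac{s}{96\pi f_\pi^4}\Big(1+\frac{25}3\,s\ell+\dots\Big).
\]
The continuation of $\Sigma(j)$ thus has a double pole at $j=3$ with coefficient $25/[288\pi f_\pi^4(4\pi f_\pi)^2]$, and Eq.~(\ref{mellin}) has a triple pole. The pole must cancel against the terms proportional to $m^6$. It leaves
\begin{equation}
\delta q_3=-\frac{25}{54}\,q_3\Big[\frac{m^2}{(4\pi f_\pi)^2}\ln\frac{\Lambda^2}{m^2}\Big]^3 .
\end{equation}
Since $\int dx\,x^2\delta''(x)=2$, this agrees with the coefficient $-\frac{25}{108}\langle x^2\rangle$ of $\delta''(x)$ obtained in the three-loop calculation of \cite{KP}.

\section{Contribution to the Gottfried sum}
The Adler sum rule $V_1(0)=1$ gives the Gottfried sum as $\frac13-\frac23D_1(0)$. Soft pions add nothing to $G$, but they carry part of the conserved isospin and thereby produce a deficit. As in \cite{Kor}, we define $J=-\frac23\int_0^1dx\,(\bar d-\bar u)|_{soft}$. Equation (\ref{sum}) gives the exact relation
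\begin{equation}
J=-\frac{2}{3\pi}\int_{4m^2}^{9m^2}\frac{dt}{t}\,\phi_1F_\pi^*
=-\frac1{3\pi}\int_{4m^2}^{9m^2}\frac{dt}{t}\,\im(F_1^p-F_1^n).
\label{J}
\end{equation}
It is independent of the factorization scale and of the shape of $q$. The upper limit corresponds to $\kappa=1.12m$, which is close to the transverse momentum cut of \cite{Kor}.

The rest of this section is a numerical estimate. At the physical mass the nucleon pole is large, so we use Eq.~(\ref{mom}) and not its chiral limit. The recurrence (\ref{rec}) gives
\begin{equation}
\phi_1^N=\frac{g^2}{4\pi}\frac{\kappa w_N}{\mu^2\sqrt t}\Big[1-a-\frac{t}{8\mu^2}\big\{(\zeta^2+3)a-3\big\}\Big],
\end{equation}
where $\zeta=\mu\kappa/w_N$ and $a=\zeta^{-1}\arctan\zeta$. For the continuum we keep the leading term $I_1\simeq\kappa^2/(3w^2)$. The $w$ integral is then the non-pole part of Eq.~(\ref{DR}) at $P\cdot K=0$, which we express by the subthreshold parameters,
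\begin{equation}
\phi_1^c\simeq\frac{\kappa^3}{12\pi\sqrt t}\Big(d_{00}^-+d_{01}^-\,t-\frac{g^2}{2M^2}\Big).
\end{equation}
We take $g^2/4\pi=13.7$, $d_{00}^-=1.41m^{-2}$ and $d_{01}^-=-0.141m^{-4}$ from \cite{RS}, and $M=6.72m$. For the form factor we use $F_\pi=(1-t/28m^2)^{-1}$, which corresponds to $\langle r^2\rangle=0.43$ fm$^2$, and we neglect its small phase. At equal steps in $\kappa$ the values are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$t/m^2$&4&4.31&5.25&6.81&9\\\hline
$\phi_1^N$&0&0.0139&0.0397&0.0760&0.1223\\
$\phi_1^c$&0&$-0.0003$&$-0.0025$&$-0.0087$&$-0.0218$\\
$F_\pi$&1.17&1.18&1.23&1.32&1.47
\end{tabular}
\end{center}
Simpson's rule in $\kappa$ gives
\begin{equation}
\int_0^1dx\,(\bar d-\bar u)|_{soft}\simeq0.0205-0.0025=0.018,\qquad J\simeq-0.012 .
\end{equation}
The linear extrapolation in $t$ is rough, but even a $50\%$ error in $\phi_1^c$ changes $J$ by less than $0.001$. With the deficit taken as $0.07$, as in \cite{Kor}, the soft pions account for about $17\%$ of it. The continuum as a whole reduces the asymmetry.

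Finally we isolate the recoiling states with $s>4$ GeV$^2$. We use the Regge fit $\sigma^-=4.23\,(s/\mathrm{GeV}^2)^{-0.4525}$ mb of \cite{DL}, extended down to this energy. These states contribute $5.4\ \mathrm{mb}=0.27m^{-2}$ to $\Sigma(1)$. Since $\int_{4m^2}^{9m^2}dt\,\kappa^3t^{-3/2}=0.140m^2$, their share is
\begin{equation}
J_{high}\simeq-\frac23\cdot\frac{0.27\times0.140}{6\pi^3}\,\rho\simeq-1.4\times10^{-4}\rho .
\end{equation}
Here $\rho$ is the mean factor by which $F_\pi$ and the absorptive part grow between $t=0$ and the interval of integration. Even a slope of $10$ GeV$^{-2}$ in the absorptive part gives $\rho<10$, that is, at most about $2\%$ of the deficit. The range $J=-0.04\sim-0.02$ of \cite{Kor} would need $\rho$ of $150$ or more. The cuts of \cite{Kor} do not restrict the virtuality of the pion, so the two definitions of a soft pion differ. The larger value cannot, however, be ascribed to the long range two-pion exchange computed here.

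\section{Conclusion}
Unitarity and the fixed-$t$ dispersion relations determine the soft pion part of $\bar d-\bar u$ from on-shell quantities, with all recoiling states included. Together with chiral power counting they give the pion mass dependence at $x\sim m_\pi^2/\Lambda^2$ in the closed form (\ref{smallx}). This formula replaces the $\delta(x)$ term of the chiral theory by a finite plateau, and for a pion target it reproduces the known three-loop singularity. We estimate that the states below the three-pion threshold give $17\%$ of the NMC deficit, almost all of it from the nucleon pole. The remainder belongs to heavier $t$-channel states and is not determined by the present analysis.

\end{document}
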